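\documentclass[11pt,preprint,aps,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Electromagnetic Casimir effect with higher-derivative Lorentz violation: polarization mixing and a first-order correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Casimir energy and pressure of two thin, perfectly conducting plates, a distance $a$ apart, when Maxwell theory is modified by a Lorentz-violating operator of dimension five suppressed by a mass $M$. The boundary conditions are imposed exactly, including the mixing of the two birefringent modes. The result is complete through order $(Ma)^{-2}$ and holds for a general background tensor, subject to one condition on its components with two normal derivatives. For the Myers-Pospelov operator, the corrections to the energy per unit area are $-1/980$, $+1/980$ and $+1/84$, in units of $\pi^4/(M^2a^5)$, for a time-like, parallel and normal preferred direction. These replace the earlier values $+\pi/336$, $0$ and $+1/63$. For an oblique spatial direction the leading correction is of first order in $1/(Ma)$. For the same plates, a first-order correction also appears in Ho\v{r}ava-Lifshitz electrodynamics, for every positive integer critical exponent.
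\end{abstract}

\maketitle

\section{Introduction}

In 1948 Casimir \cite{Casimir} showed that two neutral conductors attract each other because they change the zero-point fluctuations of the electromagnetic field. For ideal parallel plates of area $L^2$ at a distance $a\ll L$, the interaction energy is
\begin{equation}
E_c=-\frac{\pi^2L^2}{720a^3}\ .
\end{equation}
The force has since been measured with good accuracy \cite{Lamoreaux}. It depends both on how photons propagate and on how they are reflected, so it responds to changes in the laws of electrodynamics.

One such change is a small violation of Lorentz symmetry. This may come from a spontaneous breaking in string theory \cite{KS}, or from a different scaling of space and time, as in the Ho\v{r}ava-Lifshitz (HL) theory \cite{Horava}. In the photon sector, the first operators suppressed by a large mass $M$ have dimension five \cite{KM}. They are CPT-odd and make the vacuum birefringent. The best known example is the Myers-Pospelov operator \cite{MP}.

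The Casimir effect has been studied mostly for operators of lower dimension. For the Carroll-Field-Jackiw (CFJ) term \cite{CFJ}, of dimension three, Kharlanov and Zhukovsky \cite{KZ} treated a time-like background and showed that the plates couple the two circular polarizations. A background normal to the plates was treated in \cite{FIQ,Canfora}. A recent analysis of CPT-even operators of dimension four is given in \cite{Escobar}. Higher-derivative Lorentz violation has been considered for scalar fields \cite{Dantas,Erdas} and in a two-dimensional CPT-even model \cite{Farias}.

The closest work to ours is that of da Silva and Bezerra de Mello \cite{dSBM}. They found a relative correction of order $(\ell/a)^{2\varepsilon}$ in an HL electrodynamics with length scale $\ell$ and critical exponent $\varepsilon$. They also found corrections of order $(Ma)^{-2}$ for the Myers-Pospelov operator, with the preferred direction along a coordinate axis. To our knowledge, these are the only available values for a dimension-five photon operator. They were obtained by inserting $k_z=n\pi/a$ into each branch of the free dispersion relation, which does not solve the boundary problem when reflection mixes the branches.

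In this paper we solve the boundary problem itself, for a general dimension-five operator. Our main result is Eq.~\eqref{main}. It changes all three dimension-five values of \cite{dSBM}, one of them in sign. It also shows that the leading correction can be of order $1/(Ma)$ instead of $1/(Ma)^2$. We use the functional method of Bordag, Robaschik and Wieczorek \cite{BRW}, which was applied to the CFJ term in \cite{Canfora}. The first-order term has the same origin as the radiative correction of order $\alpha/(m_ea)$ in QED \cite{BRW}, namely short-range fields localized at the plates \cite{Ravndal,Melnikov}.

The plan of the paper is the following. In Section \ref{Sec2} we present the model and reduce the boundary problem to a $2\times2$ determinant. In Section \ref{Sec3} we obtain the energy and the pressure. Section \ref{Sec4} treats the theory with one preferred direction and contains independent checks. Section \ref{Sec5} treats the HL model, and Section \ref{Sec6} contains our conclusions. The remainder of the expansion is bounded in Appendix \ref{appA}. We use $\hbar=c=1$ and the signature $(+,-,-,-)$.

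\section{The photon field between two conducting plates}
\label{Sec2}

Every gauge-invariant quadratic photon operator of dimension five with constant coefficients is contained in the Lagrangian density \cite{KM}
\begin{equation}
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac14\epsilon^{\kappa\mu\nu\rho}A_\mu\,b_\kappa(\partial)F_{\nu\rho}\ ,\qquad b_\kappa(\partial)=b_{\kappa\sigma\tau}\partial^\sigma\partial^\tau\ .
\label{L}
\end{equation}
We write the real constants $b_{\kappa\sigma\tau}$ as fixed numbers times the length $\ell=4/M$. The model of \cite{Mariz}, used in \cite{dSBM}, is the particular case
\begin{equation}
b_\kappa(\partial)=\ell\,u_\kappa\left[c_1(u\cdot\partial)^2-c_2u^2\Box\right]\ .
\label{bu}
\end{equation}

The plates are infinitely thin and lie at $z=0$ and $z=a$. The field exists on both sides of each plate, and the only conditions imposed on it are
\begin{equation}
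\hat z\times\vec E=\vec 0\ ,\qquad \hat z\cdot\vec B=0\qquad\text{at } z=0,a\ .
\label{BC}
\end{equation}

We pass to Euclidean space by replacing each time component $v^0$ with $v_4=-iv^0$. The momentum is $P=(\mathbf q,p)$, where $\mathbf q=(k_x,k_y,q_4)$ is tangent to the plates and $p=k_z$. We write $q=|\mathbf q|$, so that $P^2=q^2+p^2$. The kernel of the action is
\begin{equation}
\mathcal M_{\mu\nu}=P^2\delta_{\mu\nu}-P_\mu P_\nu+\epsilon_{\mu\nu\sigma\tau}\beta_\sigma(P)P_\tau\ ,
\end{equation}
where $\beta(P)$, quadratic in $P$, is the continuation of $b$. Reversing the sign of $\beta$ only transposes the kernel, so this sign will play no role.

For each $\mathbf q\ne0$ we use an orthonormal basis $(\hat e_1,\hat e_2,\hat q,\hat z)$ and write $\beta=(\beta_\perp,\beta_q,\beta_z)$, where $\beta_\perp$ has two components. The components $A_1$ and $A_2$ of the potential are gauge invariant. The conditions \eqref{BC} say that the tangential part of $F_{\mu\nu}$ vanishes, and this is equivalent to $A_1=A_2=0$ on the plates.

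Let us take the gauge $A_q=0$ and define
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ ,\qquad s=\beta_q\,p-\beta_z\,q\ .
\end{equation}
For $i,j=1,2$ we have $\mathcal M_{ij}=P^2\delta_{ij}+sJ_{ij}$, $\mathcal M_{iz}=-\mathcal M_{zi}=q(J\beta_\perp)_i$ and $\mathcal M_{zz}=q^2$. Since $\mathcal M_{zz}$ does not contain $p$, the unconstrained field $A_z$ can be eliminated algebraically. The kernel for $(A_1,A_2)$ and its inverse are
\begin{equation}
K=P^2+sJ+(J\beta_\perp)(J\beta_\perp)^T\ ,\qquad
G=K^{-1}=\frac{P^2-sJ+\beta_\perp\beta_\perp^T}{D}\ ,
\label{KG}
\end{equation}
with
\begin{equation}
D=\det K=P^4+\beta_\perp^2P^2+s^2=P^4+\beta^2P^2-\phi^2\ ,\qquad \phi\equiv\beta\cdot P\ .
\label{D}
\end{equation}
For the choice \eqref{bu}, $D=0$ is the dispersion relation (IV.2) of \cite{dSBM}.

Following \cite{BRW}, we impose $A_1=A_2=0$ with Lagrange multipliers on the plates. Integration over the photon field leaves a Gaussian integral over the multipliers, with the matrix
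\begin{equation}
\begin{pmatrix}\mathcal G(0)&\mathcal G(-a)\\ \mathcal G(a)&\mathcal G(0)\end{pmatrix}\ ,\qquad
\mathcal G(z)=\int_{-\infty}^{\infty}\frac{dp}{2\pi}\,e^{ipz}G\ .
\label{Gz}
\end{equation}
We divide its determinant by the value for infinite separation. The interaction energy is then
\begin{equation}
\frac{E_c}{L^2}=\frac1{4\pi^2}\int_0^\Lambda dq\,q^2\,\big\langle\ln\det(1-X)\big\rangle\ ,\qquad
X=\mathcal G(a)\mathcal G(0)^{-1}\mathcal G(-a)\mathcal G(0)^{-1}\ ,
\label{E}
\end{equation}
where $\langle\cdots\rangle$ is the average over the direction $\hat q$.

The theory \eqref{L} is an effective one, and it may be unstable at momenta of order $M$ \cite{Reyes}. We therefore define $E_c$ by \eqref{E} with $\Lambda=\delta/\ell$, where $\delta$ is a small fixed number. Appendix \ref{appA} shows that, for $a\gg\ell$, the choice of $\delta$ affects only exponentially small terms.

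The nature of the boundary problem depends on the coefficient of $p^2$ in $\beta_\mu$, which we call $h_\mu$. Let $h_\parallel=(h_\perp,h_q)$ be its tangential part. The coefficient of $p^6$ in $D$ is
\begin{equation}
\lambda^2\equiv h_\parallel^2=b_{xzz}^2+b_{yzz}^2-b_{0zz}^2\ .
\label{lambda}
\end{equation}
We shall treat two classes of backgrounds.
\begin{itemize}
\item[(a)] $h_\parallel=0$. Then $\lambda=0$ and $K$ has degree two in $p$, so \eqref{BC} is an ordinary Dirichlet problem.
\item[(b)] $h_\parallel^2>0$. Then $D$ has degree six, and we take $\lambda>0$.
\end{itemize}
If $h_\parallel^2<0$, then at $q=0$ the polynomial $D=p^4(1+h_\parallel^2p^2)$ has nonzero real roots. The theory then has undamped static fields, and \eqref{Gz} needs a further prescription. We do not consider this case, nor the borderline case of a nonzero light-like $h_\parallel$.

\section{Casimir energy}
\label{Sec3}

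Throughout this section $\eta=q\ell$ is small. Let $\Gamma_\pm$ be the circles $|p\mp iq|=q/2$, oriented counterclockwise. On them $D/P^4=1+O(\eta^2)$, so by Rouch\'e's theorem each circle encloses two zeros of $D$. We call these the light poles of $G$.

In class (a) there are no other poles. In class (b) there are two more, close to $p=\pm i/\lambda$, which we call heavy. In both classes $G=O(p^{-2})$ at infinity, so $\mathcal G(z)$ is continuous and is given by residues.

\subsection*{Contribution of the light poles}

For $\pm z\ge0$, the light poles contribute
\begin{equation}
\mathcal G_\pm(z)=\pm\oint_{\Gamma_\pm}\frac{dp}{2\pi}\,e^{ipz}G\ .
\end{equation}
On the circles, $G=P^{-2}[1-sJ/P^2+O(\eta^2)]$. Hence
\begin{equation}
N_\pm\equiv\mathcal G_\pm(0)=\frac1{2q}\left[1+\nu_\pm J+O(\eta^2)\right]\ ,
\label{N}
\end{equation}
where $\nu_\pm=O(\eta)$ are scalars whose values we shall not need.

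The solutions of $K(-i\partial_z)\psi=0$ with exponents inside $\Gamma_\pm$ form a two-dimensional space that is invariant under $\partial_z$. The columns of $\mathcal G_\pm$ belong to this space, and by \eqref{N} they form a basis of it. Therefore
\begin{equation}
\mathcal G_\pm(z)=e^{\mp\mathcal K_\pm z}N_\pm\ ,\qquad \mathcal K_\pm=\mp\,\mathcal G_\pm'(0)N_\pm^{-1}\ .
\label{calK}
\end{equation}
The eigenvalues of $\mathcal K_\pm$ are $\mp ip_j$, where $p_j$ are the zeros inside $\Gamma_\pm$.

Let $\beta_\pm$, $\phi_\pm$ and $\phi_\pm'$ be the values of $\beta$, $\phi$ and $\partial\phi/\partial p$ at the null vectors $P=\hat q\pm i\hat z$. At $p=\pm iq$ we have $s=\pm iq^3\phi_\pm$. Inserting \eqref{calK} into the field equation gives $\mathcal K_\pm^2=q^2\pm iq^3\phi_\pm J+O(q^2\eta^2)$, that is,
\begin{equation}
\mathcal K_\pm=q\pm\frac i2q^2\phi_\pm J+O(q\eta^2)\ .
\label{K1}
\end{equation}

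At second order we need only the trace. The argument principle and an integration by parts give
\begin{equation}
\tr\mathcal K_\pm-2q=\pm\oint_{\Gamma_\pm}\frac{dp}{2\pi}\ln\frac{D}{P^4}
=\pm i\Res_{p=\pm iq}\left[\frac{\beta^2}{P^2}-\frac{\phi^2}{P^4}\right]+O(q\eta^4)\ .
\end{equation}
Evaluating the residues, we find
\begin{equation}
\tr(\mathcal K_++\mathcal K_-)=4q+q^3\Omega+O(q\eta^4)\ ,\qquad
\Omega=\sum_\pm\left(\frac12\beta_\pm^2\pm\frac i2\phi_\pm\phi_\pm'-\frac14\phi_\pm^2\right)\ .
\label{Omega}
\end{equation}

\subsection*{Contribution of the heavy poles}

Let $H_\pm$ be $\pm i$ times the residue of $G$ at the heavy pole near $\pm i/\lambda$, with $H_\pm=0$ in class (a). Continuity at $z=0$ gives $\mathcal G(0)=N_++H_+=N_-+H_-$. The heavy poles contribute to $\mathcal G(\pm a)$ only terms that are exponentially small in $a/\ell$. Apart from these terms, $X$ is equal to
\begin{equation}
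X_0=e^{-\mathcal K_+a}R_+\,e^{-\mathcal K_-a}R_-\ ,\qquad R_\pm=N_\pm\mathcal G(0)^{-1}=1-H_\pm\mathcal G(0)^{-1}\ .
\label{X0}
\end{equation}

In class (b) the heavy poles are simple, so $H_\pm/\ell$ is analytic in $\eta$. At $q=0$, Eq.~\eqref{KG} becomes
\begin{equation}
G=\frac{p^2-h_qp^3J+p^4h_\perp h_\perp^T}{p^4(1+\lambda^2p^2)}\ ,
\end{equation}
and its residues give
\begin{equation}
H_\pm=-\frac\lambda2B\pm\frac i2\lambda xJ+O(\ell\eta)\ ,\qquad
B=1-\frac{h_\perp h_\perp^T}{\lambda^2}\ ,\qquad x=\frac{h_q}{\lambda}\ .
\label{H}
\end{equation}
The matrix $B$ is symmetric, and it satisfies
\begin{equation}
\tr B=1+x^2\ ,\qquad \tr B^2=1+x^4\ ,\qquad \tr(BJ)=0\ .
\end{equation}

With the basis held fixed, the change $(q,p)\to(-q,-p)$ leaves $\beta$ unchanged and reverses $s$. It therefore transposes $G$, and so $H_-(q)=H_+(-q)^T$. It follows that the $O(\ell\eta)$ term of $H_++H_-$ is antisymmetric and has no trace.

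From \eqref{N} and \eqref{H} we get $\mathcal G(0)^{-1}=2q[1+q\lambda B+\nu J+O(\eta^2)]$, with a scalar $\nu=O(\eta)$. Expanding $\tr\ln R_\pm$ to second order now gives
\begin{align}
\ln\det(R_+R_-)&=2q\lambda\tr B+2q^2\lambda^2\tr B^2-2q^2\tr(H_+^2+H_-^2)+O(\eta^3)\nonumber\\
&=2q\lambda(1+x^2)+q^2\lambda^2(1-x^2)^2+O(\eta^3)\ ,
\label{detR}
\end{align}
where we used $\tr(H_+^2+H_-^2)=\frac12\lambda^2(1+x^4)+\lambda^2x^2$ at leading order. In class (a), $R_\pm=1$ and all terms containing $\lambda$ are absent.

\subsection*{Closed form of the determinant in class (a)}

In class (a) the relation $X=e^{-\mathcal K_+a}e^{-\mathcal K_-a}$ is exact. Let $p_1,p_2$ be the upper zeros of $D$ and $p_3,p_4$ the lower ones. We define $d_j=e^{ip_ja}$ for $j=1,2$ and $d_j=e^{-ip_ja}$ for $j=3,4$.

Take $\hat e_1$ along $\beta_\perp$. The null vector of $K(p_j)$ is then $(1,-w_j)^T$, where $w_j$ is the value of $P^2/s$ at $p_j$. These vectors are the eigenvectors of $\mathcal K_\pm$. The corresponding spectral projectors obey
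\begin{equation}
\tr\Pi_1\Pi_3=\tr\Pi_2\Pi_4=\chi\equiv\frac{(w_1-w_4)(w_3-w_2)}{(w_1-w_2)(w_3-w_4)}\ ,
\end{equation}
and $\tr\Pi_1\Pi_4=\tr\Pi_2\Pi_3=1-\chi$. Since $\det(1-X)=1-\tr X+\det X$, we obtain, to all orders in $1/M$,
\begin{equation}
\det(1-X)=1-\chi(d_1d_3+d_2d_4)-(1-\chi)(d_1d_4+d_2d_3)+d_1d_2d_3d_4\ .
\label{exact}
\end{equation}
Degenerate configurations follow by continuity. The cross-ratio $\chi$ describes the mixing of polarizations at the plates.

\subsection*{Energy and pressure}

We return to both classes and write $X_0=e^{-2qa}e^{T}$. By \eqref{K1}, \eqref{X0} and \eqref{H}, the part of $T$ linear in $\ell$ is
\begin{equation}
T_1=2q\lambda B-\frac i2aq^2(\phi_+-\phi_-)J\ .
\end{equation}
The trace of $T$ follows from $\det X_0$, using \eqref{Omega} and \eqref{detR}. Through order $\ell^2$,
\begin{align}
\tr T&=2q\lambda(1+x^2)+q^2\lambda^2(1-x^2)^2-aq^3\Omega\ ,\label{trT}\\
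\tr T_1^2&=4q^2\lambda^2(1+x^4)+\frac12a^2q^4(\phi_+-\phi_-)^2\ .\label{trT2}
\end{align}
These two traces are all we need. Indeed, with $\rho=(e^{2qa}-1)^{-1}$,
\begin{equation}
\ln\det(1-X_0)=2\ln(1-e^{-2qa})-\rho\tr T-\frac12\rho(1+\rho)\tr T_1^2+O(\ell^3)\ .
\label{expand}
\end{equation}

For a tangential vector $v$ we have $\langle(v\cdot\hat q)^{2j}\rangle=(v^2)^j/(2j+1)$. This is a polynomial identity, so it also holds when $v_4$ is imaginary. In particular,
\begin{equation}
\langle1+x^2\rangle=\frac43\ ,\qquad\langle(1-x^2)^2\rangle=\frac8{15}\ ,\qquad\langle1+x^4\rangle=\frac65\ .
\end{equation}
The radial integrals are
\begin{equation}
I_k=\int_0^\infty dq\,q^k\rho=\frac{k!\,\zeta(k+1)}{(2a)^{k+1}}\ ,\qquad
\int_0^\infty dq\,q^k\rho(1+\rho)=\frac k{2a}I_{k-1}\ ,
\end{equation}
so that $I_3=\pi^4/(240a^4)$, $I_4=3\zeta(5)/(4a^5)$ and $I_5=\pi^6/(504a^6)$. The correction to $E_c/L^2$ is therefore
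\begin{equation}
\frac1{4\pi^2}\left[-\frac83\lambda I_3-\frac8{15}\lambda^2I_4-\frac{24}{5a}\lambda^2I_3+a\,\mathcal C\,I_5\right]\ ,
\end{equation}
where
\begin{equation}
\mathcal C=\left\langle\sum_\pm\left(\frac12\beta_\pm^2\pm\frac i2\phi_\pm\phi_\pm'-\frac14\phi_\pm^2\right)-\frac34(\phi_+-\phi_-)^2\right\rangle\ .
\label{C}
\end{equation}
The quantity $\mathcal C$ is the average of a polynomial in $\hat q$, and it is a quadratic form in the coefficients $b_{\kappa\sigma\tau}$.

Including the bound of Appendix \ref{appA}, we conclude that for every background in class (a) or (b), as $\ell/a\to0$,
\begin{equation}
\boxed{\;\frac{E_c}{L^2}=-\frac{\pi^2}{720a^3}-\frac{\pi^2\lambda}{360a^4}
+\frac1{a^5}\left[\frac{\pi^4\,\mathcal C}{2016}-\left(\frac{\pi^2}{200}+\frac{\zeta(5)}{10\pi^2}\right)\lambda^2\right]+O\!\left(\frac{\ell^3}{a^6}\right)\;}
\label{main}
\end{equation}
with $\lambda$ given by \eqref{lambda} and $\mathcal C$ by \eqref{C}. The pressure $P_c=-L^{-2}\partial E_c/\partial a$ is
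\begin{equation}
P_c=-\frac{\pi^2}{240a^4}-\frac{\pi^2\lambda}{90a^5}
+\frac5{a^6}\left[\frac{\pi^4\,\mathcal C}{2016}-\left(\frac{\pi^2}{200}+\frac{\zeta(5)}{10\pi^2}\right)\lambda^2\right]+O\!\left(\frac{\ell^3}{a^7}\right)\ .
\label{pressure}
\end{equation}

The first-order term always strengthens the attraction. It is consistent with the symmetry $b\to-b$, because $\lambda$ is the square root of a quadratic form. For the same reason, it cannot be found by expanding the propagator in powers of $b$. The form of $T_1$ shows its meaning: boundary layers of thickness $\lambda$ reduce the effective separation to $a-\lambda$ for one polarization and to $a-\lambda x^2$ for the other.

\section{Casimir effect in a theory with one preferred direction}
\label{Sec4}

We now apply \eqref{main} to the model \eqref{bu}. Let $U$ be the Euclidean form of $u^\mu$, and define
\begin{equation}
t=u_x^2+u_y^2-u_0^2\ ,\qquad Z=u_z^2\ ,\qquad U^2=t+Z=-u^2\ .
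\end{equation}
Here $\beta=\ell\,[c_1(U\cdot P)^2-c_2U^2P^2]\,U$, so $h=\ell(c_1u_z^2+c_2u^2)U$ and
\begin{equation}
\lambda=\frac4M\,\big|c_1u_z^2+c_2u^2\big|\,\sqrt t\ .
\label{lambdau}
\end{equation}
The background is in class (a) if $c_1u_z^2+c_2u^2=0$ or if $u^\mu$ is normal to the plates. Otherwise it is in class (b) when $t>0$.

With $\xi_\pm=U_q\pm iu_z$ we have
\begin{equation}
\beta_\pm=\ell c_1\xi_\pm^2U\ ,\qquad\phi_\pm=\ell c_1\xi_\pm^3\ ,\qquad
\phi_\pm'=\ell\left(3c_1u_z\xi_\pm^2\mp2ic_2U^2\xi_\pm\right)\ .
\end{equation}
Equation \eqref{C} then gives
\begin{equation}
\frac{\mathcal C}{\ell^2}=(c_1^2+2c_1c_2)(t+Z)\,m_1+c_1^2\left(3m_2-\frac12m_3+3m_4\right)\ .
\end{equation}
Using $\langle U_q^{2j}\rangle=t^j/(2j+1)$, the four averages are
\begin{align}
m_1&=\tfrac12\langle\xi_+^4+\xi_-^4\rangle=\tfrac15t^2-2tZ+Z^2\ ,\nonumber\\
m_2&=\tfrac i2u_z\langle\xi_+^5-\xi_-^5\rangle=-t^2Z+\tfrac{10}3tZ^2-Z^3\ ,\nonumber\\
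m_3&=\tfrac12\langle\xi_+^6+\xi_-^6\rangle=\tfrac17t^3-3t^2Z+5tZ^2-Z^3\ ,\nonumber\\
m_4&=-\tfrac14\langle(\xi_+^3-\xi_-^3)^2\rangle=\tfrac95t^2Z-2tZ^2+Z^3\ .
\end{align}
Consequently,
\begin{align}
\frac{\pi^4\,\mathcal C}{2016}=\frac{\pi^4}{126M^2}\bigg[&c_1^2\left(\frac9{70}t^3+\frac{21}{10}t^2Z+\frac12tZ^2+\frac32Z^3\right)\nonumber\\
&+2c_1c_2(t+Z)\left(\frac15t^2-2tZ+Z^2\right)\bigg]\ .
\label{Cu}
\end{align}
Equations \eqref{main}, \eqref{lambdau} and \eqref{Cu} give the energy for general $c_1$, $c_2$ and $u^\mu$ in the two classes. We next examine the choice $c_1=1$, $c_2=0$ made in \cite{dSBM}.

\subsection*{Casimir energy when $c_1=1$, $c_2=0$ and $u_z=0$}

This case is in class (a). It includes the time-like vector $u^\mu=(1,\vec0)$, with $t=-1$, and the spatial unit vectors parallel to the plates, with $t=1$. Through second order,
\begin{equation}
\frac{E_c}{L^2}=-\frac{\pi^2}{720a^3}+\frac{t^3}{(Ma)^2}\frac{\pi^4}{980a^3}\ ,\qquad
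P_c=-\frac{\pi^2}{240a^4}+\frac{t^3}{(Ma)^2}\frac{\pi^4}{196a^4}\ .
\label{tangent}
\end{equation}
A time-like vector thus increases the attraction, and a parallel vector decreases it by the same amount. In \cite{dSBM} the energy correction was $+\pi^5/(336M^2a^5)$ in the first case and zero in the second.

The exact determinant shows where the difference comes from. Now $\beta$ does not depend on $p$, and $\beta_z=0$. With $Q^2=q^2+\beta_\perp^2$, we have $D=p^4+(q^2+Q^2+\beta_q^2)p^2+q^2Q^2$. Its zeros are $p_{1,2}=-p_{3,4}=i\kappa_{1,2}$, where
\begin{equation}
\Sigma\equiv\kappa_1+\kappa_2=\sqrt{(Q+q)^2+\beta_q^2}\ ,\qquad
\Delta\equiv\kappa_1-\kappa_2=\sqrt{(Q-q)^2+\beta_q^2}\ .
\end{equation}
Moreover $w_{3,4}=-w_{1,2}$, with $w_j\propto q^2/\kappa_j-\kappa_j$ for $j=1,2$, and $\kappa_1\kappa_2=qQ$. Hence $\chi=(w_1+w_2)^2/(w_1-w_2)^2$, and \eqref{exact} becomes
\begin{equation}
\det(1-X)=4e^{-\Sigma a}\left[\sinh^2\frac{\Sigma a}2-\chi\sinh^2\frac{\Delta a}2\right]\ ,\qquad
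\chi=\frac{(Q-q)^2\,\Sigma^2}{(Q+q)^2\,\Delta^2}\ .
\label{exactT}
\end{equation}

The normal modes are the zeros of \eqref{exactT} at $q^2=k_\parallel^2-\omega^2$, where $k_\parallel^2=k_x^2+k_y^2$. Since $\sqrt\chi\,\sinh(\Delta a/2)=O(\ell^2)$, the two modes of level $n\ge1$ are displaced symmetrically, at this order, from the solution of $\Sigma^2=-4k_n^2$, with $k_n=n\pi/a$. Their mean is
\begin{equation}
\omega^2=k_\parallel^2+k_n^2+\frac14\left(2\beta^2-\beta_q^2\right)+O(\ell^4)\ .
\label{modes}
\end{equation}
The free dispersion relation splits the two helicities at order $1/M$, whereas the true modes have no splitting at that order. Setting $k_z=k_n$ in each free branch therefore does not give the spectrum between the plates.

We can check \eqref{tangent} by a direct mode sum. For $u^\mu=(1,\vec0)$ we have $\beta^2=-\ell^2\omega^4$ and $\beta_q^2=-\ell^2\omega^6/k_n^2$ in \eqref{modes}. In analytic regularization, with $\zeta(-5)=-1/252$, the shift of the zero-point energy per unit area is
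\begin{equation}
\frac{\ell^2}{16\pi}\sum_{n=1}^\infty\int_{k_n}^\infty d\omega\left(\frac{\omega^6}{k_n^2}-2\omega^4\right)
=\frac{\ell^2}{16\pi}\left(\frac25-\frac17\right)\frac{\pi^5}{a^5}\zeta(-5)=-\frac{\pi^4}{980M^2a^5}\ ,
\end{equation}
in agreement with \eqref{tangent}.

As a second check, the algebra leading to \eqref{exactT} also applies to a constant $\beta$, which is the CFJ theory. For a time-like constant $\beta$ one finds $w_{1,2}\propto\pm1/\sin\theta_\pm$, where $\sin\theta_\pm=k_z/|\vec k|$ on the two helicity branches. The two factors of the difference of squares in \eqref{exactT} are then the two spectral equations (3.22) of \cite{KZ}.

\subsection*{Casimir energy when $c_1=1$, $c_2=0$ and $u^\mu=(0,\hat z)$}

This case is also in class (a), with $t=0$ and $Z=1$. Through second order,
\begin{equation}
\frac{E_c}{L^2}=-\frac{\pi^2}{720a^3}+\frac1{(Ma)^2}\frac{\pi^4}{84a^3}\ ,\qquad
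P_c=-\frac{\pi^2}{240a^4}+\frac1{(Ma)^2}\frac{5\pi^4}{84a^4}\ .
\label{normal}
\end{equation}

Here $K=P^2-\ell qp^2J$ is even in $p$ and is diagonal in a fixed basis. The polarizations do not mix, and $k_z=k_n$ is exact. The frequencies are $\omega^2=k_\parallel^2+\mu_\pm^2$, with
\begin{equation}
\mu_\pm=k_n\left(\sqrt{1+\ell^2k_n^2/4}\pm\ell k_n/2\right)\ ,\qquad
\mu_+^3+\mu_-^3=2k_n^3+\frac94\ell^2k_n^5+O(\ell^4)\ .
\end{equation}
The regularized mode sum $-\frac1{12\pi}\sum_n(\mu_+^3+\mu_-^3)$ reproduces \eqref{normal}.

Reference \cite{dSBM} gives $\pi^4/63$ in place of $\pi^4/84$. In the mode sum, the term $4k_z^4/(M^2|\vec k|)$ kept in its expansion (IV.12) of $\omega$ contributes $\pi^4/126$. The term $-2k_z^6/(M^2|\vec k|^3)$, which is missing there, contributes the remaining $\pi^4/252$.

\subsection*{Casimir energy when $c_1=1$, $c_2=0$ and $u^\mu$ is oblique}

Let $u^\mu=(0,\sin\theta,0,\cos\theta)$, with $0<\theta<\pi/2$ fixed. This background is in class (b), and $\lambda=(4/M)\cos^2\theta\sin\theta$. The leading terms are
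\begin{align}
\frac{E_c}{L^2}&=-\frac{\pi^2}{720a^3}\left[1+\frac{8\cos^2\theta\sin\theta}{Ma}+O\!\left(\frac1{(Ma)^2}\right)\right]\ ,\\
P_c&=-\frac{\pi^2}{240a^4}\left[1+\frac{32\cos^2\theta\sin\theta}{3Ma}+O\!\left(\frac1{(Ma)^2}\right)\right]\ .
\end{align}
The next order follows from \eqref{main} and \eqref{Cu}, with $t=\sin^2\theta$ and $Z=\cos^2\theta$. The first-order correction is largest at $\sin^2\theta=1/3$. It vanishes only for the normal and parallel orientations, which are the spatial directions considered in \cite{dSBM}.

\section{Casimir effect in a theory with anisotropy between space and time}
\label{Sec5}

The HL model of \cite{dSBM} can be written as
\begin{equation}
\mathcal L=\frac12\vec E^2-\frac12\vec B\cdot f\vec B\ ,\qquad f=1+\ell^{2\varepsilon}(-\nabla^2)^\varepsilon\ ,
\end{equation}
where $\ell$ is now the HL length and $\varepsilon$ is a positive integer. The field equation has order $2\varepsilon+2$ in $z$. The modes used in \cite{dSBM} obey \eqref{BC} together with the further conditions $\partial_z^{2j}A_{x,y}=0$, for $1\le j\le\varepsilon$. Here we impose \eqref{BC} alone, as in Section \ref{Sec2}.

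Let $k^2=k_\parallel^2+p^2$ and $W=q_4^2+k^2f$, with $f=1+(\ell k)^{2\varepsilon}$. In the Coulomb gauge, the Euclidean propagators of $A_4$ and $\vec A$ are $1/k^2$ and $(\delta_{ij}-k_ik_j/k^2)/W$. We choose $\hat e_1=\hat z\times\hat k_\parallel$ and $\hat e_2=(k_\parallel\hat e_4-q_4\hat k_\parallel)/q$. Then $G$ is diagonal, and with $x=q_4/q$ its entries are
\begin{equation}
G_{11}=\frac1W\ ,\qquad
G_{22}=\frac1{q^2}\left(\frac{k_\parallel^2}{k^2}+\frac{q_4^2p^2}{k^2W}\right)=\frac{x^2+(1-x^2)f}{W}\ .
\end{equation}

The light poles are at $p=\pm i\kappa$, with
\begin{equation}
\kappa=q+(-1)^{\varepsilon+1}\frac{\ell^{2\varepsilon}q_4^{2\varepsilon+2}}{2q}+O(q\eta^{4\varepsilon})\ ,\qquad
N_\pm=\frac1{2q}\left[1+O(\eta^{2\varepsilon})\right]\ .
\end{equation}
The heavy poles are close to the roots of $(\ell p)^{2\varepsilon}=-1$, which are simple and not real. At $q=0$ we have
\begin{equation}
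G=\frac1{p^2}-B\,\frac{\ell^{2\varepsilon}p^{2\varepsilon-2}}{1+(\ell p)^{2\varepsilon}}\ ,\qquad B=\mathrm{diag}(1,x^2)\ .
\end{equation}
At fixed $x$, $G$ is even in $q$. Summing over the heavy poles in each half-plane therefore gives $H_\pm=-\frac12\lambda_\varepsilon B+O(\ell\eta^2)$, where
\begin{equation}
\lambda_\varepsilon=\frac{\ell}{\pi}\int_{-\infty}^\infty dv\,\frac{v^{2\varepsilon-2}}{1+v^{2\varepsilon}}
=\frac{\ell}{\varepsilon\sin[\pi/(2\varepsilon)]}\ .
\end{equation}

Thus $R_\pm=(1-q\lambda_\varepsilon B)^{-1}+O(\eta^3)$, and \eqref{trT} and \eqref{trT2} are replaced by
\begin{equation}
\tr T=2q\lambda_\varepsilon(1+x^2)+q^2\lambda_\varepsilon^2(1+x^4)-4a(\kappa-q)\ ,\qquad
\tr T_1^2=4q^2\lambda_\varepsilon^2(1+x^4)\ .
\end{equation}
Inserting these into \eqref{expand} and using the same integrals as before, we obtain
\begin{equation}
\frac{E_c}{L^2}=-\frac{\pi^2}{720a^3}-\frac{\pi^2\lambda_\varepsilon}{360a^4}
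+\frac1{a^5}\left[\delta_{\varepsilon1}\frac{\pi^4\ell^2}{5040}-\left(\frac{\pi^2}{200}+\frac{9\zeta(5)}{40\pi^2}\right)\lambda_\varepsilon^2\right]+O\!\left(\frac{\ell^3}{a^6}\right)\ .
\label{HL}
\end{equation}
The pressure is
\begin{equation}
P_c=-\frac{\pi^2}{240a^4}\left[1+\frac{8}{3\varepsilon\sin[\pi/(2\varepsilon)]}\,\frac\ell a+O\!\left(\frac{\ell^2}{a^2}\right)\right]\ .
\end{equation}

If the boundary layers are removed by setting $R_\pm=1$, only the term $-4a(\kappa-q)$ remains in $\tr T$. It gives
\begin{equation}
\frac{(-1)^{\varepsilon+1}a\,\ell^{2\varepsilon}I_{2\varepsilon+3}}{2\pi^2(2\varepsilon+3)}
=(-1)^{\varepsilon+1}\left(\frac\ell a\right)^{2\varepsilon}\frac{(2\varepsilon+2)!\,\zeta(2\varepsilon+4)}{\pi^2\,2^{2\varepsilon+5}a^3}\ ,
\end{equation}
which is exactly the correction in Eq.~(III.18) of \cite{dSBM}. That result is thus confirmed for plates that enforce the further conditions. For plates that enforce only \eqref{BC}, the leading correction is larger by a factor of order $(a/\ell)^{2\varepsilon-1}$, and its sign does not alternate with $\varepsilon$.

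\section{Concluding remarks}
\label{Sec6}

We have obtained the Casimir energy \eqref{main} and pressure \eqref{pressure} for dimension-five Lorentz violation in the photon sector, with the conductor conditions imposed exactly. Through second order, the background enters only by the length $\lambda$ and the quadratic form $\mathcal C$. In class (a) we also found the determinant to all orders, Eq.~\eqref{exact}.

For the Myers-Pospelov operator, the time-like, parallel and normal directions all lead to ordinary Dirichlet problems, with no further boundary conditions to choose. The results \eqref{tangent} and \eqref{normal} therefore correct those of \cite{dSBM} within the same model. The time-like and normal values were also confirmed by mode sums.

For oblique spatial directions, and in the HL model, the leading correction is linear in the Lorentz-violating length. The terms containing $\lambda$ or $\lambda_\varepsilon$ come from boundary layers. Their coefficients are those of infinitely thin plates obeying \eqref{BC} alone, and they would change if the plates had additional structure on that scale. Backgrounds with a nonzero time-like or light-like $h_\parallel$ are not covered by our analysis.

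\appendix

\section{The remainder of the expansion}
\label{appA}

Here we justify the term-by-term integration of \eqref{expand}. The argument applies to both models. The letters $C$ and $c$ denote positive constants that depend on the dimensionless parameters of the model. By compactness of the sphere, they can be taken independent of $\hat q$.

By dimensional analysis, $\mathcal K_\pm/q$ and $R_\pm$ depend on $q$ and $\ell$ only through $\eta$. They are built from contour integrals on which the denominator of $G$ does not vanish. They are therefore analytic in a disc $|\eta|\le\eta_0$, where they equal $1+O(\eta)$.

Let $y=qa$ and $\tau=\ell/a$, so that $\eta=\tau y$. We have $\|e^{-\mathcal K_\pm a}-e^{-y}\|\le e^{-y}(e^{C|\eta|y}-1)$. For small $\eta_0$, Eq.~\eqref{X0} then gives
\begin{equation}
\|X_0-e^{-2y}\|\le C|\eta|(1+y)e^{-y}\ .
\end{equation}
Write $1-X_0=(1-e^{-2y})(1-Y)$. Since $y/(1-e^{-2y})\le1+y$,
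\begin{equation}
\|Y\|\le C|\tau|(1+y)^2e^{-y}\ .
\end{equation}

Choose $r\le\eta_0$ so small that $\|Y\|\le1/2$ in the complex disc $|\tau|\le r/(1+y)$, for all $y>0$. In this disc $\ln\det(1-Y)$ is analytic in $\tau$ and bounded by $C(1+y)e^{-y}$. By Cauchy's estimate, its Taylor remainder after the second order is at most
\begin{equation}
C\tau^3(1+y)^4e^{-y}\qquad\text{for}\quad \tau(1+y)\le r/2\ .
\end{equation}
This condition holds for all $q\le\Lambda$ if $\delta\le r/4$ and $\tau\le r/4$. Integration with the measure $a^{-3}y^2dy$ gives a remainder $O(\ell^3/a^6)$.

Two other approximations were made. First, the integrals of the retained terms were extended from $\Lambda$ to infinity, which costs $O(a^{-3}e^{-\delta a/(2\ell)})$. Second, $X$ was replaced by $X_0$. The heavy poles have $|\mathrm{Im}\,p|\ge c/\ell$, so $\|X-X_0\|\le C\eta\,e^{-ca/\ell}$. Together with $\|(1-X_0)^{-1}\|\le2(1+y)/y$, this shows that the energy per unit area changes by $O(\ell^{-3}e^{-ca/\ell})$. Relative to the leading term, both errors are smaller than any power of $\ell/a$. The same bounds show that a change of $\delta$ has only an exponentially small effect.

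Finally, these estimates remain valid, with different constants, for complex $a$ in a narrow sector around the positive axis. By Cauchy's formula, the expansion may therefore be differentiated with respect to $a$. This gives the remainder in \eqref{pressure}.

\end{document}
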